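# Conservation and escape of resources in the distributed clustering process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the distributed clustering process, every site of $\mathbb Z^d$ repeatedly passes all its resource to the richest site in its neighbourhood. For translation-invariant initial data the flow at each site is known to terminate, but resources may still escape to infinity. We prove that they do not escape for any i.i.d. initial data on $\mathbb Z^2$, nor for any integer-valued i.i.d. initial data in any dimension. In contrast, for $d\ge3$ we construct translation-invariant initial data with finite mean for which every resource escapes.

## 1. Introduction

Each $x\in\mathbb Z^d$ starts with an amount of resource $C_0(x)\in[0,\infty)$. Let $B(x,r)$ be the $\ell^1$ ball, and put $B_r=B(0,r)$ and $\kappa=2d+1$.

A site $x$ is *occupied* at time $n$ if $C_n(x)>0$. It then chooses a site $a_n(x)\in B(x,1)$ that maximizes $C_n$, and we say that $x$ *feeds* $a_n(x)$. A site may feed itself. Ties are broken uniformly and independently. The new value $C_{n+1}(y)$ is the sum of $C_n(x)$ over the feeders $x$ of $y$.

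The resource of an initially occupied site $v$ follows the path $L_0(v)=v$, $L_{n+1}(v)=a_n(L_n(v))$. It *stops* if this path is eventually constant, and otherwise it *escapes*. The sites whose resources stop at the same place form a *final cluster*.

A site is *active* if it is occupied and has an occupied neighbour. Write $\mathcal A_n$ for the set of active sites at time $n$, and put $p_n=\mathbb P(0\in\mathcal A_n)$ and $C_\infty=\lim_n C_n$.

### Previous results

Coffman, Courtois, Gilbert and Piret [1] introduced the process with i.i.d. data and analysed it on $\mathbb Z$. Van den Berg and Meester [2] proved that the flow at each site terminates for integer-valued i.i.d. data. Hilário, Louidor, Newman, Rolla, Sheffield and Sidoravicius [4] proved this for all translation-invariant data. They left open whether the resource is conserved, that is, whether every resource stops.

Van den Berg, Hilário and Holroyd [5] observed that conservation holds for translation-invariant data when $d=1$. For $d\ge2$ they gave translation-invariant counterexamples, which have infinite mean. They asked whether infinite mean is necessary for flows along one-ended forests (their Question 4), and whether there is any counterexample with finite mean (their Question 5).

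For the original i.i.d. problem with $d\geq2$, the best result I know is due to van den Berg and Ermakov [3]. For continuous laws on $\mathbb Z^2$, they used percolation to reduce conservation to a finite computation. The computation was too large to carry out, and they supported its conclusion by Monte Carlo simulation.

### New results

**Theorem 1.** *Let $d=2$ and let the $C_0(x)$ be i.i.d. with any law on $[0,\infty)$. Then almost surely every resource stops.*

*More generally, this holds in any dimension for translation-invariant, finitely dependent data such that $\liminf_n n^{d-2}p_n=0$. The last condition is automatic when $d=2$.*

A set $D\subset[0,\infty)$ is *well-ordered* if it contains no infinite strictly decreasing sequence. The main example is $\{0,1,2,\dots\}$.

**Theorem 2.** *Let $d\ge1$ and let $D\subset[0,\infty)$ be well-ordered.*

*(a) For every initial configuration with values in $D$, almost surely every site is eventually inactive.*

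*(b) Suppose that the $C_0(x)$ are i.i.d. with values in $D$, or that $D$ is finite and $C_0$ is any fixed configuration with values in $D$. Then there is a deterministic time $t$ such that, for all $x$ and all $n\ge2$,*
$$\mathbb P(x\text{ lies in a connected set of $n$ sites occupied at time }t)\le e^{-n}.$$
*Almost surely every resource stops. The time at which a given resource stops and the size of its final cluster have exponential tails. When $D$ is finite, the constants depend only on $D$ and $d$.*

Neither theorem needs a moment assumption. For translation-invariant data, Theorems 1 and 2(b) give
$$\mathbb E\,C_\infty(0)=\mathbb E\,C_0(0).$$
To see this, send mass $C_0(v)$ from $v$ to the final position of its resource and apply the mass-transport principle, as in [4].

**Theorem 3.** *Let $d\ge3$ and let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing. There are translation-invariant initial data with $\mathbb P(C_0(0)>0)>0$ and $\mathbb E\,\psi(C_0(0))<\infty$ such that $C_\infty\equiv0$. The initially occupied sites form a forest of one-ended trees, and at every step each occupied site feeds its parent.*

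Taking $\psi(u)=u$ answers both questions of [5] for $d\ge3$.

Two cases remain open. One is i.i.d. data in $d\ge3$ whose law is not carried by a well-ordered set, which includes continuous laws. There we prove only the criterion in Theorem 1. The other is the finite-mean problem of [5] for $d=2$.

The main new tool is a deterministic doubling lemma: each site that rises above a threshold needs two feeders of its own. This conflicts with the polynomial growth of $\mathbb Z^d$.

## 2. The doubling lemma

A *history* is any sequence $(C_n,a_n)_{n\geq 0}$ that obeys the rules, with ties broken arbitrarily. A *merger* occurs at $(y,n)$ if $y$ has at least two feeders at time $n$. A site *dies* at time $n$ if it is occupied at time $n$ but not at time $n+1$. We use the following facts freely.

* Empty sites stay empty, so $\mathcal A_n$ decreases in $n$. An occupied inactive site keeps its resource forever and receives no more.
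* If $z$ feeds $y$ at time $n$, then $C_n(z)\le\min\{C_n(y),C_{n+1}(y)\}$. Hence $C_{n+1}(y)\le\kappa C_n(y)$, and $C_{n+1}(y)>C_n(y)$ requires a merger.
* $C_n(x)$ is determined by the initial values and tie-breaking variables in $B(x,2n)$.

We need one published result [4, Theorem 1.1 and Lemma 2.2]: for translation-invariant data, almost surely each site eventually sends no resource to other sites, and has a tie only finitely often. If two adjacent occupied sites both keep their resources, then both have a tie. So for translation-invariant data,
$$\text{almost surely every site is eventually inactive, and }p_n\to0. \tag{1}$$

Fix a history, times $s\le t$ and a threshold $M>0$. Call $x$ *$(s,t,M)$-raised* if $C_t(x)>M$ and $C_n(x)\le M$ for some $n\in[s,t)$. Let $\sigma(x)$ be the last such $n$, and let $F(x)\subset B(x,1)$ be the set of feeders of $x$ at time $\sigma(x)$.

**Lemma 4 (doubling).** *As $x$ ranges over the $(s,t,M)$-raised sites, the sets $F(x)$ are pairwise disjoint and each has at least two elements. Every $z\in F(x)$ satisfies $0<C_{\sigma(x)}(z)\le M$.*

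*Proof.* We have $C_{\sigma(x)}(x)\le M<C_{\sigma(x)+1}(x)$, which gives everything except disjointness.

Suppose $z\in F(x)\cap F(x')$ with $x\ne x'$. Since $z$ feeds only one site at a time, we may assume $\sigma(x)<\sigma(x')$. At time $n=\sigma(x')$ we have $C_n(x)>M\ge C_n(x')$. But $x\in B(z,1)$, so $z$ cannot feed $x'$ at that time. ∎

## 3. Proof of Theorem 2

Call $x$ *critical* at time $n$ if it is active and $C_n(x)\le C_n(y)$ for every occupied neighbour $y$. Let $H(x)$ be the total number of times at which $x$ is critical.

**Proposition 5.** *Consider a history whose initial values lie in a well-ordered set $D$. If $H(x)<\infty$ for all $x$, then every site is eventually inactive.*

*Proof.* Let $E$ be the set of sites that are active forever, and suppose $E\neq\emptyset$. A neighbour of a site of $E$ either belongs to $E$ or is eventually empty. Put
$$\mu=\inf_{x\in E}\ \liminf_{n\to\infty}C_n(x)\in[0,\infty],\qquad E'=\{x\in E: C_n(x)<\mu\text{ infinitely often}\}.$$

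We first show that $E'$ is empty. Suppose that $X\subset E'$ is finite and nonempty. Choose $s$ so large that every site outside $E'$ and adjacent to $X$ is empty or has value at least $\mu$ at all times $n\ge s$.

For each $x\in X$ choose $n_x\ge s$ with $C_{n_x}(x)<\mu$, and put $M=\max_{x\in X}C_{n_x}(x)<\mu$. By the definition of $\mu$, all sites of $X$ are $(s,t,M)$-raised when $t$ is large.

By Lemma 4, the set $X'=\bigcup_{x\in X}F(x)$ has at least $2|X|$ elements. Each of them has a value in $(0,\mu)$ at some time $n\ge s$, so $X'\subset E'$. Starting from one site $x\in E'$ and iterating gives $|B(x,r)|\ge2^r$ for all $r$, which is false. Thus $E'=\emptyset$, and in particular $\mu<\infty$.

Next, the set of finite sums of elements of $D$ is well-ordered. Indeed, $D$ has a least positive element, so the sums in a decreasing sequence have boundedly many nonzero terms. Along a subsequence the number of terms is constant and each term is nondecreasing. So the sequence cannot be strictly decreasing.

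Hence there is $\mu'>\mu$ such that no value $C_n(x)$ lies in $(\mu,\mu')$. Choose $x\in E$ with $\liminf_n C_n(x)<\mu'$. Since $E'=\emptyset$, we have $C_n(x)=\mu$ infinitely often, while each neighbour of $x$ is eventually empty or has value at least $\mu$. So $H(x)=\infty$, a contradiction. ∎

A critical site can survive only through a tie. The use of random tie-breaking to kill sites appears in [4, Lemma 2.2]. We need a joint estimate.

**Lemma 6.** *There is $q=q(d)<1$ such that, for every fixed initial configuration, all distinct sites $x_1,\dots,x_m$ and all integers $k_i\ge0$,*
$$\mathbb P\big(H(x_i)>k_i\text{ for all }i\big)\le q^{k_1+\dots+k_m}.$$

*Proof.* If $x$ is critical at time $n$, it is not the unique maximizer of $C_n$ on $B(z,1)$ for any occupied $z\in B(x,1)$. So, given the past, $x$ dies with probability at least $2^{-\kappa}$.

These events are conditionally independent for sites at mutual distance at least $3$. Therefore any $j$ critical sites all survive with conditional probability at most $q^j$, where $q=(1-2^{-\kappa})^{1/|B_2|}$.

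Let $J_l$ be the set of those $x_i$ for which $l$ is one of the first $k_i$ critical times. Then
$$\prod_{l<n}q^{-|J_l|}\,\mathbf 1\{\text{no site of }J_l\text{ dies at time }l\}$$
is a nonnegative supermartingale started at $1$. On the event in the lemma it eventually equals $q^{-\sum k_i}$. Fatou's lemma finishes the proof. ∎

Lemma 6 shows that almost surely $H(x)<\infty$ for all $x$. With Proposition 5, this proves part (a).

*Proof of Theorem 2(b).* In both cases the initial values are independent. Choose $\lambda>2$ so that, for every $n$, at most $e^{(\lambda-2)n}$ connected sets of size $n$ contain $0$. For $r\ge1$ put
$$\delta_r=2^{-r}|B_r|^{-1}e^{-\lambda|B_r|}.$$
A well-ordered set of reals is countable. So we can choose finite sets $D_0\subset D_1\subset\dots\subset D$ and integers $0\le k_0\le k_1\le\cdots$ with
$$\mathbb P(C_0(x)\notin D_r)+q^{k_r}\le\delta_{r+1}\qquad\text{for all }x\text{ and all }r\ge0.$$
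If $D$ is finite, take $D_r=D$.

Let $\rho(x)$ be the least $r\ge0$ such that $C_0(x)\in D_r$ and $H(x)\le k_r$. Condition on $C_0$ and apply Lemma 6. For distinct sites $x_i$ and integers $r_i\ge1$, this gives
$$\mathbb P(\rho(x_i)\ge r_i\ \forall i)\le\mathbb E\prod_i\Big(\mathbf 1\{C_0(x_i)\notin D_{r_i-1}\}+q^{k_{r_i-1}}\Big)\le\prod_i\delta_{r_i}. \tag{2}$$
Call a site $o$ *good* if $\rho(x)\le|x-o|$ for all $x$, and *bad* otherwise.

*There is a deterministic time $t$ at which all good sites are inactive.* By translation it suffices to consider $o=0$. If the claim fails, there are histories in which $0$ is good and is active at arbitrarily late times.

In these histories $C_0(x)\in D_{|x|}$, so each $C_n(x)$ has only finitely many possible values. A diagonal subsequence is therefore eventually constant on each finite subset of space-time. Since the rules are local, its limit is a history. In this history $H(x)\le k_{|x|}$ for all $x$, and $0$ is active forever. This contradicts Proposition 5.

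*Bad sites form small clusters.* Let $S$ be a set of $n$ sites. If all of them are bad, then $S$ is covered by finitely many balls $B(x_i,r_i)$ that meet $S$, have distinct centres, and satisfy $r_i=\rho(x_i)\ge1$. Such a cover has $\sum_i|B_{r_i}|\ge n$. Summing (2) over all covers gives
$$\mathbb P(S\text{ is all bad})\le e^{-\lambda n}\prod_{r\ge1}\ \prod_{x:\,B(x,r)\cap S\ne\emptyset}\big(1+\delta_re^{\lambda|B_r|}\big)\le e^{-\lambda n+n}.$$
A connected occupied set of size $n\ge2$ at time $t$ consists of active sites, hence of bad sites. Summing over $S$ proves the bound $e^{-n}$.

*Stopping.* At time $t$, the resource of $v$ lies in an occupied component $\mathcal K$ that meets $B(v,t)$. So $|\mathcal K|$ has an exponential tail. From then on $\mathcal K$ evolves on its own.

While $\mathcal K$ contains active sites, the poorest of them is critical, and it dies with conditional probability at least $2^{-\kappa}$. The remaining time of activity is thus dominated by a sum of $|\mathcal K|$ independent geometric variables, which has an exponential tail. The final cluster has at most $|B_t||\mathcal K|$ sites. ∎

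The proof of Theorem 2 applies unchanged to every Cayley graph of subexponential growth, with $\kappa=|B_1|$.

## 4. Proof of Theorem 1

The core of the proof is a deterministic statement: where the active set is sparse, a large pile of resource cannot travel far.

Fix $r$ with $2^r>|B_r|$, and put $\varepsilon=1/(7d|B_r|)$.

**Proposition 7.** *For every integer $R>r$ there is $K=K(d,R)<\infty$ with the following property. Consider a history, a time $t_0$ and a number $m>0$ such that*
$$|\mathcal A_{t_0}\cap B_{6R}|\le\varepsilon R^2\qquad\text{and}\qquad C_{t_0}\le m\ \text{ on }B_R. \tag{3}$$
*If $\tau\ge t_0$ and $C_\tau(0)>Km$, then the resource located at $0$ at time $\tau$ never afterwards reaches distance $R$ from $0$.*

In the next three lemmas we assume (3), and all times are at least $t_0$. Put $\Lambda=B_{6R}$ and $Q=|\Lambda|$.

Call an interval $[s,t]$ *calm* if no site of $\Lambda$ dies at a time in $[s,t)$. Each site dies at most once. So among any $Q+1$ intervals with disjoint interiors, at least one is calm.

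**Lemma 8.** *Let $[s,t]$ be calm, let $M>0$, and let $J\subset[s,t]$ consist of $R$ consecutive times. Then for some $n\in J$, fewer than $R$ sites of $B_{4R}$ are $(s,n,M)$-raised.*

*Proof.* At a given time, call a site *high* if its value exceeds $M$, and *low* if its value lies in $(0,M]$. Let $Z_n$ be the set of sites of $B_{4R+r}$ that are low and have a high neighbour at time $n$.

We claim that for $n\in J$, every $(s,n,M)$-raised site $x\in B_{4R}$ is within distance $r$ of $Z_n$. Put $X_0=\{x\}$, and put $X_{i+1}=\bigcup_{y\in X_i}F(y)$ as long as $X_i$ consists of raised sites. By Lemma 4, $|X_i|\ge2^i$ and $X_i\subset B(x,i)$. Since $2^r>|B_r|$, we must meet a site $z\in B(x,r)$ that is not raised but lies in $F(y)$ for a raised site $y$.

This site $z$ was low at time $\sigma(y)\in[s,n)$. It is not raised, so it is not high at time $n$. It is still occupied, by calmness. Hence $z\in Z_n$, which proves the claim.

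Now put $a=|\mathcal A_{t_0}\cap\Lambda|$ and $W=B_{4R+r+1}\times J$. There are at most $a$ mergers in $W$. To see this, regard the content of each occupied site at time $\min J$ as one particle. Every particle that takes part in a merger in $W$ starts at an active site of $B_{5R+r+1}\subset\Lambda$. So there are at most $a$ such particles, and each of these mergers reduces the number of piles that they form.

Say that a *drop* occurs at $(y,n)$ if $y$ is high at time $n$ and low at time $n+1$. Drops occur only at active sites, and between two drops at the same site there is a merger at that site. So $W$ contains at most $2a$ drops.

A site $z\in Z_n$ feeds a high neighbour $y$, and this produces a merger or a drop at $(y,n)$. Therefore
$$\sum_{n\in J}|Z_n|\le2d\cdot3a\le6d\varepsilon R^2.$$
For some $n\in J$ we thus have $|Z_n|\le6d\varepsilon R$. By the claim, at most $6d\varepsilon|B_r|R<R$ sites of $B_{4R}$ are then $(s,n,M)$-raised. ∎

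The next lemma says that a site cannot grow by a large factor while it always has a much richer neighbour.

**Lemma 9.** *There is $K_1=K_1(d,R)>1$ with the following property. Let $y\in B_R$, $n_1<n_2$ and $\theta>0$. If $C_{n_1}(y)\le\theta$ and $C_{n_2}(y)>K_1\theta$, then there is $n\in[n_1,n_2)$ such that $C_n\le K_1\theta$ on all of $B(y,1)$.*

*Proof.* Put $\Gamma=\kappa^{2R+1}$ and $K_1=\Gamma^{(Q+1)^2}$. Suppose the conclusion fails. Then at every time in $[n_1,n_2)$, the site $y$ feeds a site of value greater than $K_1\theta$.

*Choice of a scale.* For $0\le j\le(Q+1)^2$, put $M_j=\Gamma^j\theta$. Let $t_j\le n_2$ be the first time after $n_1$ at which the value of $y$ exceeds $M_j$. Then $C_{t_j}(y)\le\kappa M_j$, and so $t_{j+1}-t_j>2R$.

Some interval $[t_i,t_{i+Q+1}]$ is calm. Put $s=t_i$ and
$$O_j=\{z\in\Lambda:\ C_n(z)>M_j\text{ for all }n\in[s,t_j]\},\qquad i\le j\le i+Q+1.$$
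These $Q+2$ subsets of $\Lambda$ decrease in $j$, so $O_j=O_{j+1}$ for some $j$. Write $O=O_j$, $M=M_j$, $M'=M_{j+1}$ and $t=t_{j+1}$. Then:

1. Every site of $O$ has value greater than $M'$ throughout $[s,t]$.
2. If $n\in[t_j,t]$, $z\in\Lambda\setminus O$ and $C_n(z)>M$, then $z$ is $(s,n,M)$-raised.

*Counting backwards in time.* For $0\le k\le2R$ define
$$Y_k=\{z\in B_{R+1+k}\setminus O:\ C_{t-k}(z)>\kappa^{-k}M'\}.$$
We show that $|Y_{k+1}|>|Y_k|$ for $k<2R$. Put $n=t-k-1$. For $z\in Y_k$ define $\phi(z)$ by two rules:

* If $C_n(z)>M'$ and $C_{n+1}(z)>M'$, let $\phi(z)=z$.
* Otherwise let $\phi(z)$ be a richest feeder of $z$ at time $n$.

Under the second rule, $\kappa^{-k-1}M'<C_n(\phi(z))\le M'$, so $\phi(z)\notin O$ by property 1. Thus $\phi$ maps $Y_k$ into $Y_{k+1}$. It is injective, because a site feeds only one site, and the two rules produce sites whose values lie on opposite sides of $M'$.

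To see that $\phi$ is not surjective, note that $\kappa^{-k-1}M'<C_n(y)\le M'$, so $y\in Y_{k+1}$. The site $w=a_n(y)$ satisfies $C_n(w)>K_1\theta\ge M'$. There are two cases.

* If $C_{n+1}(w)>M'$, the second rule is not applied to $w$. So $y$ is not in the image of $\phi$.
* If $C_{n+1}(w)\le M'$, then $w\notin O$, so $w\in Y_{k+1}$. Neither rule can produce $w$.

It follows that $|Y_k|\ge k$. By property 2, at each of the $R$ consecutive times $n=t-k$ with $R<k\le2R$, more than $R$ sites of $B_{4R}$ are $(s,n,M)$-raised. This contradicts Lemma 8. ∎

**Lemma 10.** *There is $K_2=K_2(d,R)$ such that, at every time $\tau\ge t_0$, every connected set $S\ni0$ of $R$ sites contains a site of value at most $K_2m$.*

*Proof.* Put $\Theta=(\kappa K_1)^R$ and $K_2=\Theta^{Q+1}$. Suppose that $C_\tau>K_2m$ on $S$.

For $z\in S$ and $m\le\theta\le K_2m$, let $u_z(\theta)$ be the last time in $[t_0,\tau)$ at which the value of $z$ is at most $\theta$. It exists by (3), and it is nondecreasing in $\theta$. Whenever the arguments lie in $[m,K_2m]$, we have
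$$u_z(\kappa\theta)\ge u_z(\theta)+1,\qquad u_{z'}(K_1\theta)\ge u_z(\theta)\quad\text{for adjacent }z,z'\in S. \tag{4}$$
The first inequality holds because values grow by at most a factor $\kappa$ per step. The second is Lemma 9 with $n_1=u_z(\theta)$ and $n_2=\tau$.

For $0\le j\le Q+1$ put
$$\theta_j=\Theta^jm,\qquad\alpha_j=\min_{z\in S}u_z(\theta_j),\qquad\beta_j=\max_{z\in S}u_z(\theta_j).$$
Since $S$ is connected and has $R$ sites, (4) gives $\alpha_{j+1}\ge\beta_j+R$. One of the $Q+1$ intervals $[\alpha_j,\alpha_{j+1}]$ is calm. For this $j$ and each $n=\beta_j+1,\dots,\beta_j+R$, all $R$ sites of $S$ are $(\alpha_j,n,\theta_j)$-raised. This contradicts Lemma 8. ∎

*Proof of Proposition 7.* Take $K=K_1^QK_2$. For $n\ge\tau$ let $P_n$ be the position of the resource, so that $P_\tau=0$ and $C_n(P_n)>Km$. Suppose there is a first time $T>\tau$ with $|P_T|=R$. By Lemma 10, some site $z_0\in\{P_\tau,\dots,P_T\}$ has $C_\tau(z_0)\le K_2m$. Put $n_0=\tau$.

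For $0\le i\le Q$ we construct sites $z_i$ and times $n_i\geq\tau$ such that
$$C_{n_i}(z_i)\le K_1^iK_2m$$
and the resource visits $z_i$ during $[n_i,T]$. Let $v_i$ be the time of the first such visit.

Suppose this has been done for some $i<Q$. Since $C_{v_i}(z_i)>Km\ge K_1^{i+1}K_2m$, we have $v_i>n_i$. Lemma 9 gives a time $n_{i+1}\in[n_i,v_i)$ at which all values on $B(z_i,1)$ are at most $K_1^{i+1}K_2m$. Take $z_{i+1}=P_{v_i-1}\in B(z_i,1)$. This site has the required properties, and $v_{i+1}<v_i$.

For $i<l$ we have $n_i\le n_l\le v_l<v_i$, so $z_l\ne z_i$ by the definition of $v_i$. We have found $Q+1$ distinct sites in $B_R\subset\Lambda$, which is impossible. ∎

*Proof of Theorem 1.* By (1), the condition $\liminf_n n^{d-2}p_n=0$ holds when $d=2$. So it suffices to prove the general statement.

Tile $\mathbb Z^d$ by cubes of side $R$. Call a cube *good* if (3), with $t_0=R$, holds when centred at each site of the cube. Otherwise call it *bad*. By Markov's inequality and a union bound,
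$$\mathbb P(\text{a given cube is bad})\le 13^d\varepsilon^{-1}R^{d-2}p_R+(3R)^d\,\mathbb P(C_R(0)>m).$$
This can be made arbitrarily small by choosing first a suitable large $R$ and then $m$.

The state of a cube is determined by the randomness within distance $9R$ of it. So for large $R$ the states form a $k$-dependent field, where $k$ does not depend on $R$ or $m$. By the usual path-counting argument, we can fix $R$ and $m$ so that almost surely all clusters of bad cubes are finite.

By (1), an escaping resource eventually leaves every finite set. It therefore visits good cubes at arbitrarily late times. The size $C_n(L_n(v))$ of its pile is nondecreasing in $n$. If this size ever exceeded $Km$, Proposition 7 would confine the resource to a finite ball. So almost surely every escaping resource satisfies
$$C_n(L_n(v))\le Km\qquad\text{for all }n.$$

Fix $\delta>0$ and $n$. Let each site $v$ with $C_0(v)\ge\delta$ whose resource escapes send unit mass to $L_n(v)$. Only sites of $\mathcal A_n$ receive mass, and each receives at most $Km/\delta$. By the mass-transport principle,
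$$\mathbb P(C_0(0)\ge\delta\text{ and the resource of }0\text{ escapes})\le Km\,p_n/\delta.$$
Let $n\to\infty$, using (1), and then let $\delta\to0$. ∎

## 5. Proof of Theorem 3

As in [5], we make the resources flow along a one-ended tree. In our tree, long branches start with comparatively little resource and are then enriched by identical side branches attached at each of their vertices.

It suffices to treat $d=3$. For $d>3$, place a copy of the three-dimensional example in each layer $\mathbb Z^3\times\{u\}$ with $u\in2\mathbb Z^{d-3}+\xi$, where $\xi$ is independent and uniform on $\{0,1\}^{d-3}$. Leave the other layers empty.

### Units

Consider a finite rooted tree with positive vertex weights $w$. Let $w_n(v)$ be the total weight of the descendants exactly $n$ generations below $v$, so that $w_0=w$. The *output* of the tree is $f(n)=w_n(\text{root})$. Call the tree *monotone* if:

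* $w_n(\text{parent of }v)>w_n(v)$ whenever $v$ is not the root and $w_n(v)>0$;
* $f(n+1)<f(n)$ whenever $f(n)>0$.

Adding a new root of weight $c>f(0)$ above the old root preserves monotonicity, since the new output is $c,f(0),f(1),\dots$.

A *unit* is a monotone tree that is an induced subgraph of $\mathbb Z^3$, together with a box of $\ell\times a\times b$ sites, where $a$ is even and $a,b\ge3$. We require the root to lie in the relative interior of an $a\times b$ face, and all other vertices to lie in the interior of the box.

Let $U_0$ be a single vertex of weight $1$ in a $1\times4\times3$ box. Given a unit $U$ with output $f$ and a large integer $N$, we now build a new unit $U'$.

**The spine and the copies.** Choose coordinates $(x,y,z)$ so that the root of $U$ is on the top face of its box, with the side $a$ parallel to the $x$-axis. The *spine* consists of the vertices $q_i=(i,0,0)$ for $1\le i\le N+a+1$. Its last vertex is the new root.

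Divide each of the regions $1\le y\le ab/2$ and $-ab/2\le y\le-1$ into $a/2$ slabs of thickness $b$. Label the slabs in the first region by the even residues mod $a$, and those in the second by the odd residues.

For $1\le i\le N$, place a translate of $U$ in the slab labelled $i\bmod a$, with its root at
$$(i,\ y_i,\ |y_i|-ab).$$
Here $y_i$ is determined by the slab, and $2\le|y_i|<ab/2$. Copies in the same slab differ by multiples of $a$ in the $x$-direction, so all the boxes are disjoint.

Join this root to $q_i$ by a *connector* that goes straight up to height $0$ and then straight to the spine. Every connector has exactly $ab$ edges.

No unwanted adjacencies arise. Connectors on the same side of the spine have $x$-coordinates that differ by at least $2$. Those on opposite sides are separated by the plane $y=0$. Each vertical part lies above its own box, in the interior of its slab, and each horizontal part is at least two levels above all the boxes.

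Give the $ab-1$ inner vertices of every connector the same sequence of weights in $(f(0),2f(0))$, strictly increasing towards the spine. Each copy together with these vertices is a monotone tree. Let $g$ be the common output of these trees, and let $T$ be the first time with $g(T)=0$.

Give $q_1,\dots,q_N$ weights $c_1<\dots<c_N$ in $(2f(0),3f(0))$. With the conventions $c_i=0$ for $i\le0$ and $g(n)=0$ for $n<0$, we have
$$w_n(q_i)=c_{i-n}+\sum_{k=1}^i g(n-k),\qquad1\le i\le N. \tag{5}$$
This exceeds $g(n)$ whenever $g(n)>0$, since $c_i>g(0)$ and $g(n-1)>g(n)$ for $1\le n<T$. Moreover, for $i<N$,
$$w_n(q_{i+1})-w_n(q_i)=c_{i+1-n}-c_{i-n}+g(n-i-1).$$
For $n\le i$ this is positive because the $c$'s increase. For $n>i$ it is positive whenever $w_n(q_i)>0$, because $g$ decreases. So the first monotonicity condition holds on all edges below $q_N$.

**Correcting the output.** The sequence $h(n)=w_n(q_N)$ need not decrease. However, (5) gives
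$$h(n+1)-h(n)-g(n)=c_{N-n-1}-c_{N-n}-g(n-N),$$
which is negative for $0\le n<N+T$. Also $h(n)=0$ for $n\ge N+T$. Put $\varphi(n)=\sum_{k\ge n}g(k)$. Then $h+\varphi$ is strictly decreasing until it vanishes.

Assume $N\geq T$. Attach to $q_{N+1}$ the path of $T$ vertices
$$(N+1,0,1),\ (N+1,0,2),\ (N,0,2),\ (N-1,0,2),\ \dots$$
with weights $\varphi(0),\dots,\varphi(T-1)$. This path is monotone and has output $\varphi$.

Give $q_{N+1}$ the weight $3f(0)+\varphi(0)$, which exceeds $h(0)+\varphi(0)$. Since $w_{n+1}(q_{N+1})=h(n)+\varphi(n)$, the subtree rooted at $q_{N+1}$ is monotone. Let the weights increase by $1$ at each of the remaining $a$ spine vertices. The whole tree is then monotone, and it is an induced subgraph of $\mathbb Z^3$.

**The new box.** Take
$$[-a,\,N+a+1]\times[-ab/2,\,ab/2]\times[-\ell-ab,\,\zeta],$$
where $\zeta\in\{3,4\}$ is chosen so that the last side has an even number of sites. This box contains the boxes of all the copies, and it makes $U'$ a unit with
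$$\ell'=N+2a+2,\qquad a'\in\{\ell+ab+4,\ \ell+ab+5\},\qquad b'=ab+1.$$
The root of $U'$ has weight $f'(0)=3f(0)+\varphi(0)+a$. The essential point is that $a'$, $b'$, $f'(0)$ and $T$ do not depend on $N$.

### Iteration

Build $U_{j+1}$ from $U_j$ with parameter $N_{j+1}$, and write $T_j$ for the value of $T$ in this step. Let $V_j=\ell_ja_jb_j$ be the volume of the box of $U_j$, and put
$$\Psi_j=V_j^{-1}\sum_{v\in U_j}\psi(w(v)).$$
The construction gives
$$1\le\frac{V_{j+1}}{N_{j+1}V_j}\le\Big(1+\frac{2a_j+2}{N_{j+1}}\Big)\Big(1+\frac1{a_jb_j}\Big)\Big(1+\frac{a_jb_j+5}{\ell_j}\Big)$$
and
$$\Psi_{j+1}\le\Psi_j+\frac{a_jb_j\,\psi(3f_j(0))}{V_j}+\frac{(T_j+a_j+1)\,\psi(f_{j+1}(0))}{V_{j+1}}.$$

Choose $N_1,N_2,\dots$ successively so large that each of
$$\frac{2a_{j-1}+2}{N_j},\qquad\frac{a_jb_j+5}{\ell_j},\qquad\frac{a_jb_j\,\psi(3f_j(0))}{V_j},\qquad\frac{(T_{j-1}+a_{j-1}+1)\,\psi(f_j(0))}{V_j}$$
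is at most $2^{-j}$. This is possible because the numerators do not depend on $N_j$, while the denominators are at least $N_j$. We also have $a_jb_j\ge2^j$.

Hence $\sup_j\Psi_j<\infty$. Moreover, the fraction $\pi_j=N_{j+1}V_j/V_{j+1}$ of the new box that is covered by the boxes of the copies satisfies $\sum_j(1-\pi_j)<\infty$.

### The invariant limit

We place the units at random so that, for each $j$, the origin is uniformly distributed in the box of $U_j$. Start with such a placement of $U_0$. Given the placement of $U_j$, do the following.

* With probability $\pi_j$, place $U_{j+1}$ so that a uniformly chosen one of its $N_{j+1}$ copies coincides with $U_j$.
* Otherwise, place $U_{j+1}$ so that the origin is uniform in the uncovered part of its box.

By the Borel–Cantelli lemma, the placed units are almost surely nested from some index on. All side lengths tend to infinity and the origin is uniform in each box, so these nested boxes almost surely exhaust $\mathbb Z^3$.

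The union $\mathcal T$ of the nested units is an induced tree in which every vertex has a parent and finitely many descendants. It is therefore one-ended. Put $C_0=w$ on $\mathcal T$ and $C_0=0$ elsewhere.

Shifting the placement of $U_j$ by a fixed vector changes its law by $o(1)$ in total variation as $j\to\infty$. So $C_0$ is translation-invariant. Since $\mathcal T$ is nonempty, $\mathbb P(C_0(0)>0)>0$. By Fatou's lemma,
$$\mathbb E\,\psi(C_0(0))\le\psi(0)+\sup_j\Psi_j<\infty.$$

Finally, suppose that $C_n=w_n$ on $\mathcal T$. Since $\mathcal T$ is an induced subgraph and the units are monotone, the unique richest site in the neighbourhood of an occupied vertex is its parent. Hence $C_{n+1}=w_{n+1}$ on $\mathcal T$. By induction, every occupied site feeds its parent at every step. Each vertex has finitely many descendants, so $C_\infty\equiv0$. ∎

## References

1. E. G. Coffman Jr., P.-J. Courtois, E. N. Gilbert and Ph. Piret, A distributed clustering process, *J. Appl. Probab.* 28 (1991), 737–750.
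2. J. van den Berg and R. W. J. Meester, Stability properties of a flow process in graphs, *Random Structures Algorithms* 2 (1991), 335–341.
3. J. van den Berg and A. Ermakov, On a distributed clustering process of Coffman, Courtois, Gilbert and Piret, *J. Appl. Probab.* 35 (1998), 919–924.
4. M. R. Hilário, O. Louidor, C. M. Newman, L. T. Rolla, S. Sheffield and V. Sidoravicius, Fixation for distributed clustering processes, *Comm. Pure Appl. Math.* 63 (2010), 926–934.
5. J. van den Berg, M. R. Hilário and A. E. Holroyd, Escape of resources in a distributed clustering process, *Electron. Commun. Probab.* 15 (2010), 442–448; arXiv:1008.2426.
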